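\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\O}{\mathbf{O}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\tnab}{\widetilde{\nabla}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Lorentzian homogeneous structures and plane waves]{Indecomposable Lorentzian homogeneous structures\\[1mm] and plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C30; Secondary 53C29, 53C50, 53B30}
\keywords{Lorentzian homogeneous spaces, Ambrose--Singer connections, holonomy groups, plane waves, boost weight}

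\begin{abstract}
We give a short, elementary proof of a theorem of Greenwood and Leistner: in dimension at least four, a Lorentzian manifold is covered by a locally homogeneous plane wave if it carries an Ambrose--Singer connection whose holonomy is indecomposable but not irreducible. The classification of indecomposable subalgebras of the Lorentz algebra, and the case analysis based on it, are replaced by one orthogonal projection. The argument applies to isotropy groups as well as to holonomy groups, and so it also proves the conjecture of Greenwood and Leistner on reductive Lorentzian homogeneous spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Lorentzian manifold of dimension $m$, always assumed connected, with Levi-Civita connection $\nabla$ and curvature tensor $R$. If a Lie group $G$ of isometries acts transitively, then $M=G/H$, where the {\em isotropy group} $H$ of a point $o$ can be regarded as a subgroup of $\O(T_oM)$. The space $G/H$ is {\em reductive} if $\mathrm{Lie}(H)$ has an $\mathrm{Ad}_H$-invariant complement $\m$ in $\mathrm{Lie}(G)$. The local counterpart of this notion, which goes back to \cite{AS}, is an {\em Ambrose--Singer connection}: a connection $\tnab$ for which the metric, the torsion of $\tnab$ and the curvature of $\tnab$ are all parallel.

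In Lorentzian signature, a large isotropy group leaves little freedom for the metric. Zeghib \cite{Zeghib} showed that for $m\ge 3$ irreducible isotropy forces constant sectional curvature. The next case to consider is that of an {\em indecomposable} subgroup of $\O(T_oM)$, i.e.~one that preserves no non-degenerate subspace other than $\{0\}$ and $T_oM$. Here the model geometries are the {\em plane waves}, the Lorentzian manifolds with a $\nabla$-parallel null vector field $\xi\neq0$ such that
\begin{equation}\label{pw}
R(X,Y)=0\quad\text{and}\quad\nabla_XR=0\qquad\text{for all }X,Y\in\xi^\perp .
\end{equation}
As in \cite{GL}, flat metrics are not excluded. Our purpose is to give a simple proof of the following result.

\begin{theorem}[{Greenwood \& Leistner \cite[Theorem 1.3]{GL}}]\label{maintheo}
Suppose that a Lorentzian manifold $(M,g)$ of dimension $m\ge4$ carries an Ambrose--Singer connection whose holonomy is indecomposable and not irreducible. Then its universal cover is a locally homogeneous plane wave.
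\end{theorem}

Here `holonomy' may be read as the holonomy group or as the holonomy algebra. The same proof gives the corresponding statement for isotropy groups, which is \cite[Conjecture 1.2]{GL}. It is not a formal consequence of Theorem~\ref{maintheo}, since the holonomy group of the canonical connection of $G/H$ can be a decomposable subgroup of an indecomposable $H$.

\begin{theorem}\label{isotheo}
Let $M=G/H$ be a reductive Lorentzian homogeneous space of dimension $m\ge4$. If $H$ is indecomposable and not irreducible, then $M$ is a plane wave.
\end{theorem}

Before \cite{GL}, plane waves had been obtained from Ambrose--Singer connections with torsion of a special algebraic type, see \cite{Montesinos,Meessen,EG}. The proof in \cite{GL}, the only proof of Theorem~\ref{maintheo} that we know of, starts from the four types of indecomposable, non-irreducible subalgebras of $\so(1,m-1)$ found by B\'erard-Bergery and Ikemakhen \cite{BI}. It determines the invariant torsion tensors type by type, describes the curvature tensors that satisfy a Bianchi identity with torsion, shows that $\tnab$ is flat on the screen bundle, and then transfers this information to $\nabla$. From \cite{GL} we keep the idea of studying $S=\nabla-\tnab$ as an invariant tensor, and the last step, which uses $\nabla_XR=S(X)\cdot R$. We use none of the results of \cite{GL} or \cite{BI}.

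The main ingredient of our proof is Theorem~\ref{algtheo}: the leading part of any tensor fixed by an indecomposable, non-irreducible group is annihilated by all null rotations about the invariant null line. Hence it has negative weight, unless it is annihilated by the whole Lorentz algebra. Applied to $S$, this shows that the null line is parallel for $\nabla$. Applied to $R$, together with the ordinary Bianchi identity, it shows that $R$ has the lowest possible weight, and this gives~\eqref{pw}.

The weights in question are the boost weights of general relativity \cite{MCPP}; for curvature tensors invariant under null rotations in dimension four, see \cite{MacCallum}. Behind the proof of Theorem~\ref{algtheo} is the picture of an indecomposable, non-irreducible group as a group of Euclidean similarities without proper invariant affine subspace \cite{DO,Galaev}. Gradings also lead to plane waves in the conformally homogeneous setting \cite{AG,LMZ}. There the grading comes from an element of the isotropy algebra, whereas ours need not come from a symmetry.

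\section{Preliminaries}

\subsection{Ambrose--Singer connections}
Let $\tnab$ be an Ambrose--Singer connection on $(M,g)$, with torsion $T$ and curvature $\tR$. We set $S(X):=\nabla_X-\tnab_X\in\so(TM,g)$. A dot denotes the natural action of a Lie algebra or a group on tensors. The following facts are standard.

\begin{lemma}\label{ASlem}
The tensors $S$ and $R$ are $\tnab$-parallel, so that $\nabla_XR=S(X)\cdot R$. Moreover, $(M,g)$ is locally homogeneous.
\end{lemma}

\begin{proof}
Since $T(X,Y)=S(Y)X-S(X)Y$ and each $S(X)$ is skew,
\[2g(S(X)Y,Z)=-g(T(X,Y),Z)+g(T(Y,Z),X)-g(T(Z,X),Y).\]
Hence $\tnab S=0$. It follows that $R(X,Y)=\tR(X,Y)+[S(X),S(Y)]+S(T(X,Y))$, and so $\tnab R=0$.

For a connection with parallel torsion and curvature, a linear isomorphism $T_pM\to T_qM$ that preserves these two tensors is the differential of a local affine diffeomorphism \cite[Chapter VI, Theorem 7.4]{KN}. We apply this to the $\tnab$-parallel transport along a curve from $p$ to $q$. The resulting map is isometric at $p$, and hence near $p$ because $\tnab g=0$.
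\end{proof}

\subsection{Reductive homogeneous spaces}\label{cansec}
This subsection is needed only for Theorem~\ref{isotheo}. On a reductive space $G/H$, the left translates of $\m$ form a principal connection on the $H$-bundle $G\to G/H$. The induced connection $\tnab$ on $TM$ is the {\em canonical connection}. By construction it is $G$-invariant and its holonomy group at $o$ lies in $H$. It is an Ambrose--Singer connection, and for $Z\in\m$ its parallel transport along $s\mapsto\exp(sZ)o$ is the differential of $\exp(sZ)$, see \cite[Chapter X, Section 2]{KN}. If $Z^*$ is the Killing vector field generated by $Z$, the last property says that $\tnab_{Z^*}Y=[Z^*,Y]=\nabla_{Z^*}Y-\nabla_YZ^*$ at $o$ for every vector field $Y$. In other words,
\begin{equation}\label{killing}
\nabla Z^*|_o=S(Z^*|_o)\qquad\text{for all }Z\in\m.
\end{equation}

\section{Algebraic results}

\subsection{Conventions for Minkowski space}
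Let $(V,\langle.,.\rangle)$ be Minkowski space of dimension $n+2\ge3$. Its Lorentz algebra $\g:=\so(V)$ is a simple real Lie algebra. We fix a {\em Witt basis} $(e_-,e_1,\ldots,e_n,e_+)$, i.e.~$e_\pm$ are null with $\langle e_-,e_+\rangle=1$, and the $e_i$ form an orthonormal basis of $V_0:=\{e_-,e_+\}^\perp$. Put $V_\pm:=\R e_\pm$. The element $E:=\diag(-1,0,\ldots,0,1)\in\g$ gives decompositions
\[V=V_-\oplus V_0\oplus V_+,\qquad \g=\g_-\oplus\g_0\oplus\g_+\]
into eigenspaces for the eigenvalues $-1,0,1$. We read the indices $\pm$ as $\pm1$ and set $\g_j=\{0\}$ for $|j|>1$. The space $\g_-$ consists of the {\em null rotations} $\ol x$, for $x\in V_0$, defined by
\[\ol x\,e_+=x,\qquad \ol x\,y=-\langle x,y\rangle e_-\quad(y\in V_0),\qquad \ol x\,e_-=0,\]
and $\g_+$ consists of the transposed matrices $\ol x^\top$. Together, $\g_-$ and $\g_+$ generate $\g$, and
\begin{equation}\label{sl2}
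[\ol x,\ol x^\top]=-\langle x,x\rangle E.
\end{equation}

Let $P\subset\O(V)$ be the stabiliser of the line $V_-$. Its Lie algebra is $\p=\g_-\oplus\g_0$. Every $h\in P$ can be written as
\begin{equation}\label{split}
h=\exp(\ol x)\,h_0,\qquad h_0=\diag(\lambda,A,\lambda^{-1}),
\end{equation}
with $x\in V_0$, $\lambda\neq0$ and $A\in\O(V_0)$. Indeed, the null line $hV_+\neq V_-$ is spanned by $e_++x-\frac12\langle x,x\rangle e_-=\exp(\ol x)e_+$ for some $x$, and then $\exp(-\ol x)h$ preserves both $V_-$ and $V_+$. Note that $h_0\,\ol y\,h_0^{-1}=\lambda\,\ol{Ay}$ for $y\in V_0$.

By a {\em tensor} we mean an element of $W=\otimes^rV^*$ for some $r$. By lowering an index, this includes the elements of $V^*\otimes\g$ and $\Lambda^2V^*\otimes\g$. Let $W_j$ be the eigenspace of $E$ in $W$ for the eigenvalue, or {\em weight}, $j\in\mathbb Z$. Then $\g_\pm\cdot W_j\subseteq W_{j\pm1}$. A tensor $t\neq0$ decomposes as
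\[t=t_k+t_{k-1}+\cdots,\qquad t_j\in W_j,\quad t_k\neq0,\]
and we call $k$ the {\em order} and $t_k$ the {\em leading part} of $t$.

Declaring the Witt basis to be orthonormal defines a positive definite inner product $(.,.)$ on $V$ and hence on $W$. Orthogonality and norms in $W$ will always refer to this product. It has two properties that we need.
\begin{enumerate}
\item[(a)] The actions of $\ol x$ and $\ol x^\top$ on $W$ are adjoint to each other.
\item[(b)] Each $h_0$ as in \eqref{split} acts on each $W_j$ as a multiple of an orthogonal map. This is because $h_0$ is the product of the orthogonal matrix $\diag(\pm1,A,\pm1)$ and of some $\exp(sE)$, which acts on $W_j$ as a scalar.
\end{enumerate}

\subsection{Tensors fixed by an indecomposable group}
The group in the next theorem need not be connected or closed.

\begin{theorem}\label{algtheo}
Let $H\subseteq P$ be an indecomposable subgroup and let $t\neq0$ be a tensor of order $k$ that is fixed by $H$. Then
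\begin{enumerate}
\item $\g_-\cdot t_k=0$;
\item $k\le0$, and if $k=0$, then $\g\cdot t_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the image and the kernel of the linear map $y\mapsto\ol y\cdot t_k$,
\[N:=\g_-\cdot t_k\subseteq W_{k-1},\qquad U:=\{y\in V_0\mid\ol y\cdot t_k=0\}.\]
For any $y\in V_0$ we may replace $t$ by $\exp(\ol y)\cdot t$ and $H$ by its conjugate under $\exp(\ol y)$. This preserves the assumptions, leaves $t_k$ unchanged and adds $\ol y\cdot t_k$ to $t_{k-1}$. Hence we can assume that $t_{k-1}$ is orthogonal to $N$.

Let $h=\exp(\ol x)h_0\in H$. The parts of weight $k$ and $k-1$ of the equation $h\cdot t=t$ give
\[h_0\cdot t_k=t_k,\qquad \ol x\cdot t_k=t_{k-1}-h_0\cdot t_{k-1}.\]
By the first equation, $h_0\cdot(\ol y\cdot t_k)=\lambda\,\ol{Ay}\cdot t_k$ for all $y\in V_0$, so $h_0$ preserves $N$ and $U$. By (b) it also preserves the orthogonal complement of $N$ in $W_{k-1}$. Thus the right-hand side of the second equation is orthogonal to $N$, while the left-hand side lies in $N$. So both vanish, and $x\in U$.

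It follows that every $h\in H$ preserves the non-degenerate subspace $V_-\oplus U\oplus V_+$. As $H$ is indecomposable, $U=V_0$.

(2) This is the usual $\mathfrak{sl}_2$-argument. By (a), part (1) and \eqref{sl2}, for all $x\in V_0$,
\[\|\ol x^\top\cdot t_k\|^2=\big([\ol x,\ol x^\top]\cdot t_k,\,t_k\big)=-k\,\langle x,x\rangle\,\|t_k\|^2 .\]
Hence $k\le0$. If $k=0$, then $t_0$ is annihilated by $\g_+$ as well as by $\g_-$, and so by $\g$.
\end{proof}

\subsection{Invariant elements of $V^*\otimes\g$}
The first application recovers the part of \cite[Theorem 3.4]{GL} that is relevant for us.

\begin{corollary}\label{Scor}
Let $n\ge2$ and let $S\in V^*\otimes\g$ be fixed by an indecomposable subgroup of $P$. Then
\[S(e_-)=0,\qquad S(V_-^\perp)\subseteq\g_-,\qquad S(V)\subseteq\p.\]
\end{corollary}

\begin{proof}
The part $S_j$ of weight $j$ maps $V_a$ to $\g_{a+j}$, so we have to show that $S_j=0$ for $j\ge0$. By Theorem~\ref{algtheo} this holds for $j>0$, and $\g\cdot S_0=0$. Thus, for a timelike vector $v$, the element $S_0(v)\in\g$ commutes with the annihilator $\so(v^\perp)\simeq\so(n+1)$ of $v$. As a module for this algebra, $\g\simeq\so(n+1)\oplus\R^{n+1}$, which has no non-zero invariant element since $n+1\ge3$. So $S_0$ vanishes on all timelike vectors, and these span $V$.
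\end{proof}

\subsection{Algebraic curvature tensors}
An {\em algebraic curvature tensor} is an element $R\in\Lambda^2V^*\otimes\g$ that satisfies the first Bianchi identity without torsion. The form $R(u,v,w,z):=\langle R(u,v)w,z\rangle$ then has all the usual symmetries.

\begin{corollary}\label{Rcor}
Let $R$ be an algebraic curvature tensor with values in $\p$ that is fixed by an indecomposable subgroup of $P$. Then $R=R_{-2}$. In particular,
\[R(V,V)\subseteq\g_-,\qquad R(V_-^\perp,V_-^\perp)=0,\qquad\g_-\cdot R=0.\]
\end{corollary}

\begin{proof}
Let $R\neq0$ have order $k$ and leading part $Q$. The algebraic curvature tensors with values in $\p$ form an $E$-invariant space, so $Q$ is one of them. The lowest weight in $\Lambda^2V^*\otimes\g\simeq\g\otimes\g$ is $-2$, so by Theorem~\ref{algtheo} we only have to exclude $k=0$ and $k=-1$.

If $k=0$, then $\g\cdot Q=0$, so the values of $Q$ span a non-zero ideal of $\g$ contained in $\p$. This is impossible as $\g$ is simple.

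If $k=-1$, then $Q$ vanishes on four vectors of the Witt basis unless their weights add up to $1$. By its symmetries, $Q$ is therefore determined by the values $Q(e_+,x,e_+,e_-)$ and $Q(e_+,x,y,z)$ with $x,y,z\in V_0$. By Theorem~\ref{algtheo} we have $(\ol y\cdot Q)(e_+,x,e_+,x)=0$, which by pair symmetry reads
\[Q(e_+,x,y,x)=\langle x,y\rangle\,Q(e_+,x,e_+,e_-).\]
Setting $y=x$ gives $Q(e_+,x,e_+,e_-)=0$. Hence $Q(e_+,x,y,x)=0$ for all $x,y\in V_0$, so that $Q(e_+,.,.,.)$ is totally skew on $V_0$. The Bianchi identity now gives $3Q(e_+,x,y,z)=0$. Thus $Q=0$, a contradiction.

So $R=R_{-2}$, i.e.~$R(V_a,V_b)\subseteq\g_{a+b-2}$. Together with $R(e_+,e_+)=0$ this gives the first two properties. The third holds because the weight $-3$ does not occur.
\end{proof}

\section{Lorentzian Ambrose--Singer connections}

\subsection{The proofs of Theorems~\ref{maintheo} and~\ref{isotheo}}
Both theorems follow from the next statement.

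\begin{theorem}\label{geomtheo}
Let $\tnab=\nabla-S$ be an Ambrose--Singer connection on a Lorentzian manifold $(M,g)$ of dimension $m\ge4$, and let $o\in M$. Let $H\subseteq\O(T_oM)$ be an indecomposable, non-irreducible group that fixes $S|_o$ and $R|_o$ and contains the restricted holonomy group of $\tnab$. Then the universal cover of $M$ has a $\nabla$-parallel null vector field $\xi\neq0$ that satisfies \eqref{pw} and $S(\xi)=0$.
\end{theorem}

\begin{proof}
We pass to the universal cover, so that $H$ contains the full holonomy group of $\tnab$. The group $H$ preserves a proper non-zero subspace $F$ of $V:=T_oM$, which must be degenerate. So it preserves the null line $F\cap F^\perp$, and we choose a Witt basis for which this line is $V_-$. Then $H\subseteq P$, and $V_-$ extends to a $\tnab$-parallel null line bundle $\mathcal L$. Since $g$, $\mathcal L$, $S$ and $R$ are all $\tnab$-parallel (Lemma~\ref{ASlem}), algebraic relations between them that hold at $o$ hold at every point.

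By Corollary~\ref{Scor}, every $S(X)$ preserves $\mathcal L$. Hence $\mathcal L$ is also parallel for $\nabla=\tnab+S$, and so $R|_o$ has values in $\p$. Now Corollary~\ref{Rcor} applies. Its first property shows that $\nabla$ is flat on $\mathcal L$, so that, $M$ being simply connected, $\mathcal L$ is spanned by a $\nabla$-parallel vector field $\xi$. Its second property is $R(X,Y)=0$ for $X,Y\in\xi^\perp$. Its third property, together with $S(V_-^\perp)\subseteq\g_-$, gives
\[\nabla_XR=S(X)\cdot R=0\qquad\text{for all }X\in\xi^\perp.\]
Finally, $S(\xi)=0$ by Corollary~\ref{Scor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheo}]
Let $H$ be the holonomy group of $\tnab$ at $o$. If the assumption is made on the holonomy algebra, take instead the restricted holonomy group, which has the same invariant subspaces as the algebra. By Lemma~\ref{ASlem}, $H$ fixes $S|_o$ and $R|_o$. So the universal cover is a plane wave by Theorem~\ref{geomtheo}, and it is locally homogeneous by Lemma~\ref{ASlem}.
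\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotheo}]
Let $\tnab$ be the canonical connection of Section~\ref{cansec}. The isotropy group $H$ contains its holonomy group, and it fixes $S|_o$ and $R|_o$ because $\nabla$ and $\tnab$ are $G$-invariant. Theorem~\ref{geomtheo} provides a vector field $\xi$ on the universal cover, and it remains to show that $\xi$ descends to $M$.

Fix a point $\tilde o$ over $o$ and choose $Z\in\m$ such that the lift $\zeta$ of $Z^*$ agrees with $\xi$ at $\tilde o$. By \eqref{killing} and $S(\xi)=0$ we have $\nabla\zeta|_{\tilde o}=0$. The Killing vector fields $\zeta$ and $\xi$ thus have the same value and the same covariant derivative at one point, so they are equal. Hence $Z^*$ is a parallel null vector field on $M$ that satisfies~\eqref{pw}.
\end{proof}

\subsection{The $3$-dimensional case}
Both theorems fail for $m=3$, as Greenwood and Leistner show by a left-invariant metric on the universal cover of $\SL(2,\R)$ \cite[Section~4.5]{GL}. The proof above locates the reason. The assumption $m\ge4$ was used only in Corollary~\ref{Scor}, to see that $V^*\otimes\g$ has no non-zero $\g$-invariant element. For $m=3$ the $\g$-invariant elements are the multiples of the volume form. So the conclusions remain true in dimension $3$ unless the leading part of $S$ is a non-zero multiple of the volume form.

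\end{document}
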